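\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{Convex domains without efficient Markovian couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coupling is efficient, in the sense of Burdzy and Kendall, if its coupling time has an exponential tail with rate given by the spectral gap. We show that there is a non-empty open set of smooth convex planar domains in which reflected Brownian motion has no efficient Markovian coupling, from any pair of distinct points. In fact, a smooth strictly convex planar domain with a multiple second Neumann eigenvalue admits an efficient coupling from some pair if and only if it has an axis of symmetry. This follows from a general result: on any compact Riemannian manifold, efficiency forces the existence of a coupling which moves the difference of the eigenfunctions along a fixed ray. As a second application, the round spheres are the only irreducible symmetric spaces of compact type with efficient couplings from all pairs.
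\end{abstract}

\section{Introduction}
Burdzy and Kendall \cite{BK} call a Markovian coupling efficient if it couples at the exponential rate given by the spectral gap. This is the best rate one can hope for from generic starting points. They study the notion for finite chains and for reflected Brownian motion in planar domains, and show that the standard couplings are efficient in some convex domains and inefficient in others. Their work raises the question whether this can always be repaired by a better coupling, or whether there are convex domains in which \emph{every} Markovian coupling is inefficient. To our knowledge no such domain has been found. The difficulty is that one has to rule out all strategies at once.

Here we settle the question. An example is the domain with support function
\[ \theta\mapsto 1+\varepsilon(\cos 3\theta+\sin 6\theta),\qquad 0<\varepsilon<\tfrac1{43}, \]
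and all nearby smooth domains are examples as well.

The method comes from V\"ollering's work on Wasserstein eigendistances \cite{V}, which does not consider efficiency. There the Wasserstein distance is treated as a monotone map on pseudo-metrics, and studied in the manner of Perron and Frobenius. An eigenfunction $h$ provides the lower barrier $|h(x)-h(y)|$, and degenerate behaviour of the map is traced back to a non-trivial Markovian factor of the chain. We apply this to the barrier built from the whole eigenspace of the spectral gap. Either the map improves the barrier uniformly, and then all couplings are slow, or some coupling is very rigid. If the eigenvalue is multiple, the rigid coupling produces a Markovian factor, which in a strictly convex planar domain has to come from a reflection.

Section \ref{sec:straight} contains this alternative, and Section \ref{sec:symmetry} its geometric consequences. Examples follow in Section \ref{sec:examples}. Related work and open problems are discussed in Section \ref{sec:discussion}, and the proofs are in Section \ref{sec:proofs}. The standard facts (A1)--(A5) which we use are stated in the appendix.

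\section{Straight couplings}\label{sec:straight}
Let $(M,g)$ be a compact connected smooth Riemannian manifold, whose smooth boundary may be empty. Let $(P_t)$ be the semigroup of Brownian motion on $M$, with generator $\frac12\Delta$ and normal reflection, and let $P_t^x$ be its transition kernel. We write $\mu>0$ for the spectral gap. We fix a basis $\varphi_1,\dots,\varphi_k$ of the corresponding eigenspace and put
\[ \Phi=(\varphi_1,\dots,\varphi_k):M\to\bR^k,\qquad\text{so that}\qquad P_t\Phi=e^{-\mu t}\Phi . \]

By a \emph{coupling} we always mean a co-adapted one. This is a continuous process $(X_t,Y_t)$ on $M\times M$, adapted to a filtration $(\mathcal F_t)$, such that
\[ \bE[f(X_{t+s})\mid\mathcal F_t]=P_sf(X_t),\qquad \bE[f(Y_{t+s})\mid\mathcal F_t]=P_sf(Y_t) \]
for all $f\in C(M)$ and $s,t\ge0$. This includes all Markovian couplings, but the pair itself need not be a Markov process. The coupling time is $\tau=\inf\{t:X_t=Y_t\}$. A coupling from $x\ne y$ is \emph{efficient} if
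\[ \bP(\tau>t)\le e^{-\mu t+o(t)}\qquad\text{as }t\to\infty. \]

In continuous time the role of the Wasserstein map of \cite{V} is played by
\[ W_t(\rho)(x,y):=\inf\bE\,\rho(X_t,Y_t), \]
where the infimum is over all couplings from $(x,y)$. We apply it to the pseudo-metric $\rho_\Phi(x,y)=|\Phi(x)-\Phi(y)|$. Under any coupling $e^{\mu t}(\Phi(Y_t)-\Phi(X_t))$ is a martingale, and therefore
\begin{equation}\label{eq:barrier}
W_t(\rho_\Phi)\ge e^{-\mu t}\rho_\Phi .
\end{equation}
So no coupling is faster than $\mu$ when $\Phi(x)\neq\Phi(y)$. The equality case of Jensen's inequality suggests the following definition, in which $\bR_+=[0,\infty)$.

\begin{definition}
A coupling from two distinct points is \emph{straight} if there is a unit vector $w\in\bR^k$ such that almost surely $\Phi(Y_t)-\Phi(X_t)\in\bR_+w$ for all $t\ge0$.
\end{definition}

If $\mu$ is simple, this says that the eigenfunction keeps the two particles in the same order forever. Our first result is that without such a coupling \eqref{eq:barrier} is strict, uniformly up to the diagonal.

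\begin{theorem}\label{thm:main}
Assume that there is no straight coupling. Then there are $T,\delta>0$ and a continuous metric $m$ on $M$, dominating a positive multiple of $\rho_\Phi$, such that
\begin{equation}\label{eq:gain}
W_T(\rho_\Phi)\ge e^{-\mu T}(\rho_\Phi+\delta m).
\end{equation}
There are $\kappa<\mu$ and $c>0$ such that every coupling from every pair $(x,y)$ satisfies
\begin{equation}\label{eq:slow}
\bP(\tau>t)\ge c\,m(x,y)\,e^{-\kappa t},\qquad t\ge0 .
\end{equation}
In particular no coupling is efficient. Moreover, no coupling is efficient for any Riemannian metric in some $C^\infty$-neighbourhood of $g$.
\end{theorem}

A lower bound on the coarse Ricci curvature \cite{O} gives a lower bound on the spectral gap, and the classical coupling method optimizes this bound over the distance \cite{CW}. In the situation above no choice of distance comes close to the truth.

\begin{corollary}\label{cor:curvature}
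Assume that there is no straight coupling, and let $\kappa<\mu$ be as in Theorem \ref{thm:main}. Let $d$ be a continuous metric on $M$ whose $1$-Wasserstein distance satisfies $\mathcal W_d(P_t^x,P_t^y)\le e^{-\kappa't}d(x,y)$ for all $x,y,t$. Then $\kappa'\le\kappa$.
\end{corollary}

\section{Reducibility and symmetry}\label{sec:symmetry}
An \emph{oval} is a bounded convex open set $D\subset\bR^2$ whose boundary is smooth and contains no line segment. We apply the previous section with $M=\overline D$.

Suppose $k\ge2$ and that a straight coupling with direction $w$ exists. For $0\neq\xi\perp w$, the eigenfunction $\xi\cdot\Phi$ never distinguishes the two particles. It therefore lives on a proper Markovian factor of the process, which is algebraic reducibility in the language of \cite{V}. For ovals we can identify the cause.

\begin{proposition}\label{prop:axis}
Let $D$ be an oval and $\varphi\ne0$ an eigenfunction for $\mu$. If some coupling from two distinct points satisfies $\varphi(X_t)=\varphi(Y_t)$ for all $t$, then $D$ has an axis of symmetry.
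\end{proposition}

Together with Theorem \ref{thm:main} this gives the main result for planar domains.

\begin{theorem}\label{thm:oval}
Let $D$ be an oval for which $\mu$ is not simple. The following are equivalent:
\begin{enumerate}
\item There is an efficient coupling from some pair of distinct points.
\item $D$ has an axis of symmetry.
\end{enumerate}
If they fail, then \eqref{eq:slow} holds, and no domain sufficiently $C^\infty$-close to $D$ admits an efficient coupling.
\end{theorem}

The nearby domains in the last statement may well have a simple eigenvalue. For an arbitrary oval, the obstruction of Theorem \ref{thm:main} is the only one, provided the coupling may depend on the time horizon. Let $q_t(x,y)$ be the infimum of $\bP(\tau>t)$ over all couplings from $(x,y)$.

\begin{theorem}\label{thm:criterion}
For any oval the following are equivalent:
\begin{enumerate}
\item There are $x\ne y$ with $q_t(x,y)\le e^{-\mu t+o(t)}$.
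\item There is a straight coupling.
\end{enumerate}
\end{theorem}

The other natural source of multiple eigenvalues is homogeneity. We call a closed manifold \emph{isotropy irreducible} if a compact connected group of isometries acts transitively on it, and the stabilizer of a point acts irreducibly on the tangent space.

\begin{theorem}\label{thm:homogeneous}
An isotropy irreducible manifold of dimension at least two admits efficient couplings from all pairs of distinct points if and only if it is a round sphere.
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Ovals with rotational symmetry}
Let $D$ be an oval invariant under a rotation $S$ of order at least three. Then $\mu$ is not simple (compare \cite{AsB}). Otherwise $\varphi\circ S=\pm\varphi$ and hence $\varphi\circ S^2=\varphi$, which Lemma \ref{lem:nodal} below excludes. So $D$ admits an efficient coupling if and only if it also has an axis of symmetry.

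Take $H(\theta)=1+\varepsilon(\cos3\theta+\sin6\theta)$ with $0<\varepsilon<\frac1{43}$. Since $H+H''\ge1-43\varepsilon>0$, this is the support function of an oval, which is invariant under rotation by $2\pi/3$. An axis of symmetry would pass through the centroid $0$, at some angle $\theta_0$, and both Fourier modes would be even about $\theta_0$. The first mode forces $\theta_0\in\frac\pi3\mathbb Z$, and then the second is odd about $\theta_0$. Hence this oval and all nearby domains have no efficient coupling. In contrast, their limit as $\varepsilon\to0$ is the disc, which has one.

\subsection{Convex domains in higher dimensions}
Let $D$ be as in the last paragraph and $d\ge3$. For small $a$, the convex domain $D\times(0,a)^{d-2}$ has the same spectral gap as $D$. Each coupling in it projects to a coupling in $D$. So no coupling is efficient from any two points with different projections.

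\subsection{Symmetric spaces}
Irreducible symmetric spaces of compact type are isotropy irreducible. By Theorem \ref{thm:homogeneous}, the spectral gap is therefore not attained by couplings from all starting points on $\bR P^n$ and $\mathbb CP^n$ for $n\ge2$, or on $SU(n)$ for $n\ge3$.

\section{Discussion and open problems}\label{sec:discussion}

\subsection{Earlier obstructions}
For reflected Brownian motion, the inefficiency results of \cite{BK} concern particular couplings. Optimal couplings in a triangle are studied numerically in \cite{JM}, and efficiency for chains on a cycle in \cite{MC}.

Obstructions for all Markovian couplings of a diffusion are known in two other settings. First, a Markovian coupling which is \emph{maximal}, meaning that $\bP(\tau>t)$ equals the total variation distance for every $t$, forces a reflection structure \cite{Ku,BaK2}. Efficiency only prescribes the exponential rate, so those results say nothing about it. Theorems \ref{thm:oval} and \ref{thm:homogeneous} obtain a reflection from this much weaker assumption. Second, Markovian couplings miss the total variation rate for certain hypoelliptic diffusions on non-compact spaces \cite{BaK1,BGM,BCS}. Our examples are elliptic and reversible, with compact state space.

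\subsection{Monotonicity}
That efficiency should be tied to preserving the order of the two particles is the guiding heuristic of \cite{BK}. Theorems \ref{thm:main} and \ref{thm:criterion} are a precise form of it. Atar and Burdzy \cite{AB2} found smooth convex domains in which the mirror coupling preserves a partial order, and deduced that $\mu$ is simple there. Theorem \ref{thm:oval} uses the same link between order and simplicity in the opposite direction, and for arbitrary couplings.

We do not know whether a straight coupling in an oval always yields a single efficient coupling, rather than one coupling for each horizon. It would also be useful to have a geometric test for straight couplings when $\mu$ is simple.

\subsection{The size of the loss}
Our proof uses compactness and gives no numerical bound on $\mu-\kappa$. How small can the ratio between the best coupling rate and the spectral gap be for convex domains in $\bR^d$? Does it stay bounded away from zero as $d\to\infty$? Also, the proofs use the smoothness of the boundary, and we make no claim about polygons, such as the triangles studied in \cite{BK}.

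\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:curvature}}
The main issue is uniformity near the diagonal, where both sides of \eqref{eq:gain} vanish. We first find the right scale there. Let $\cN$ be the space of $f\in C^2(M)$ whose normal derivative vanishes on $\partial M$.

\begin{lemma}\label{lem:metric}
There are smooth $u_1,\dots,u_N\in\cN$ such that $m(x,y):=\max_j|u_j(x)-u_j(y)|$ is a metric and
\[ |f(x)-f(y)|\le\|f\|_{C^2}\,m(x,y)\qquad\text{for all }f\in\cN,\ x,y\in M. \]
\end{lemma}
\begin{proof}
Near a boundary point take boundary normal coordinates $(s,r)$, where $r$ is the distance to $\partial M$. For $f\in\cN$ we have $|\partial_rf|\le C\|f\|_{C^2}\,r$. So on a coordinate box
\[ |f(x)-f(y)|\le C\|f\|_{C^2}\big(|s(x)-s(y)|+|r(x)^2-r(y)^2|\big). \]
Multiplying the components of $s$, and $r^2$, by a cut-off function which does not depend on $r$ near $\partial M$, we obtain smooth elements of $\cN$. Near interior points we use cut-offs of ordinary coordinates. Finitely many such functions give the estimate, up to a constant, for all sufficiently close pairs. The remaining pairs form a compact set, and they are uniformly separated by finitely many further smooth functions in $\cN$. Finally, multiply all functions by a large constant.
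\end{proof}

Next we pass from couplings of the kernels to couplings of the processes.

\begin{lemma}\label{lem:skeleton}
Let $\rho\ge0$ be bounded and lower semicontinuous on $M\times M$, and let $\beta\in\bR$. Suppose that for all $h>0$ and $x,y\in M$ there is a probability measure $\pi$ with marginals $P_h^x,P_h^y$ and $\int\rho\,d\pi\le e^{-\beta h}\rho(x,y)$. Then from each $(x,y)$ there is a coupling with $\bE\rho(X_t,Y_t)\le e^{-\beta t}\rho(x,y)$ for all $t$.
\end{lemma}
\begin{proof}
Let $h=2^{-n}$. By (A3) we can choose $\pi$ measurably in $(x,y)$. Run the resulting Markov chain on the time grid $h\mathbb N$, and fill in each coordinate with conditionally independent Brownian bridges. Both coordinates are Brownian motions on $M$, so the laws are tight as $n\to\infty$. Take a limit point.

Let $s,t$ be dyadic, $f\in C(M)$, and let $F$ be a bounded continuous function of the pair of paths up to time $t$. For large $n$ we have $\bE[Ff(X_{t+s})]=\bE[FP_sf(X_t)]$, and likewise for $Y$. This passes to the limit and, by continuity, to all $s,t$. So the limit is a coupling. The bound on $\bE\rho$ passes to the limit at dyadic times, and then to all times, by lower semicontinuity.
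\end{proof}

We call $\cC\subset C(M)$ an \emph{invariant cone} if it contains the constants and is closed under sums, positive multiples, maxima and minima of two functions, and all $P_h$.

\begin{lemma}\label{lem:cone}
If an invariant cone $\cC$ is not dense in $C(M)$, then there is a coupling from two distinct points such that almost surely $f(X_t)\le f(Y_t)$ for all $f\in\cC$ and $t\ge0$.
\end{lemma}
\begin{proof}
Write $x\preceq y$ if $f(x)\le f(y)$ for all $f\in\cC$. This relation is closed, reflexive and transitive. If it held only on the diagonal, then elements of $\cC$ could take any two values at any two distinct points, and $\cC$ would be dense by (A4). So $x_0\preceq y_0$ for some $x_0\ne y_0$.

Let $x\preceq y$, let $F$ be closed, and let $U$ be the closed set of all $u$ with $z\preceq u$ for some $z\in F$. Let $K$ be compact and disjoint from $U$. For $u\in U$ and $v\in K$ we have $u\not\preceq v$, so some $f\in\cC$ has $f(u)>1$ and $f(v)<0$. By compactness, finite maxima and minima of such functions and of the constants $0,1$ give an $f\in\cC$ with $\mathbf 1_U\le f\le1-\mathbf 1_K$. Since $P_hf\in\cC$,
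\[ P_h^x(F)\le P_hf(x)\le P_hf(y)\le1-P_h^y(K). \]
Hence $P_h^x(F)\le P_h^y(U)$. By (A5), $P_h^x$ and $P_h^y$ are the marginals of a measure concentrated on $\{\preceq\}$. Lemma \ref{lem:skeleton}, with $\rho=\mathbf 1_{\{x\not\preceq y\}}$ and $\beta=0$, gives a coupling from $(x_0,y_0)$ with $X_t\preceq Y_t$ almost surely for each $t$. By continuity this holds for all $t$ at once.
\end{proof}

We treat nearby Riemannian metrics $g'$ at the same time, and write $P'_t$ for their semigroups. We may pull $g'$ back by a diffeomorphism close to the identity which fixes $\partial M$ pointwise and maps the $g$-normal to the $g'$-normal. So we only consider $g'$ with the same normal directions as $g$. Then $\cN$ and $m$ do not depend on $g'$.

The next lemma says that if no coupling is straight, then every coupling fails to be straight by a definite amount.

\begin{lemma}\label{lem:defect}
Assume that there is no straight coupling for $g$. Then there are $T,c_0>0$ with the following property. Let $g'$ be sufficiently close to $g$, and let $\Phi'\in C(M,\bR^k)$ be sufficiently close to $\Phi$. For every $g'$-coupling from any $(x,y)$ and every unit vector $w$, the process $Z_t=\Phi'(Y_t)-\Phi'(X_t)$ satisfies
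\[ \sup_{t\le T}\bE\,\dist(Z_t,\bR_+w)\ge c_0\,m(x,y). \]
\end{lemma}
\begin{proof}
It suffices to treat a fixed $w$. Nearby directions are then covered by composing $\Phi'$ with a rotation close to the identity, and the unit sphere is compact. Write $e(T)$ for the left-hand side.

Let $\cC$ be the smallest invariant cone for $g$ which contains $\xi\cdot\Phi$ for all $\xi$ with $\xi\cdot w\ge0$. A vector with non-negative inner product with all such $\xi$ lies in $\bR_+w$. So the coupling of Lemma \ref{lem:cone} would be straight, and therefore $\cC$ is dense.

Each $f\in\cC$ is given by a finite expression in the generators. Let $f'$ be given by the same expression with $\Phi',P'$ in place of $\Phi,P$. By (A1), $f'\to f$ uniformly as $(g',\Phi')\to(g,\Phi)$. We claim that there are $C_f,T_f$, depending only on the expression, such that
\begin{equation}\label{eq:induction}
\bE\big(f'(X_t)-f'(Y_t)\big)_+\le C_f\,e(t+T_f)\qquad\text{for all }t\ge0.
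\end{equation}
For generators this follows from $(-\xi\cdot Z_t)_+\le|\xi|\dist(Z_t,\bR_+w)$. For a sum, maximum or minimum of two functions, the left-hand side is at most the sum of the two corresponding terms. Constants and positive multiples are clear. Finally, since the coupling is co-adapted, Jensen's inequality gives
\[ \bE\big(P'_hf'(X_t)-P'_hf'(Y_t)\big)_+\le\bE\big(f'(X_{t+h})-f'(Y_{t+h})\big)_+ . \]
This proves \eqref{eq:induction} by induction on the expression.

Now let $u$ be one of the functions $\pm u_j$. By (A1) and density, we can choose first $h>0$ and then $f\in\cC$ so that $\|P_hf-u\|_{C^2}<\frac14$. For $(g',\Phi')$ close to $(g,\Phi)$ we then have $\|P'_hf'-u\|_{C^2}\le\frac12$. Apply Lemma \ref{lem:metric} to $P_h'f'-u\in\cN$, and \eqref{eq:induction} at $t=0$ to $P_hf$. This gives
\[ u(x)-u(y)\le\tfrac12m(x,y)+C\,e(T), \]
where $C$ and $T$ can be chosen common to the $2N$ functions $u$. The maximum of the left-hand side over $u$ is $m(x,y)$. Hence $m(x,y)\le2C\,e(T)$.
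\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T,c_0$ from Lemma \ref{lem:defect}. For $g'$ close to $g$ let $\Phi'$ and $A$ be as in (A2). By Lemma \ref{lem:metric} there is an $L$, independent of $g'$, with $|\Phi'(x)-\Phi'(y)|\le Lm(x,y)$. Choose $\delta\in(0,1]$ with $\sqrt{2(L+1)\delta}\le c_0/3$. Then take $g'$ so close to $g$ that
\[ \eta:=\sup_{t\le T}\|e^{\mu t}e^{-tA}-I\|\le\frac{c_0}{3(L+1)}. \]

Consider any $g'$-coupling from $x\ne y$, and abbreviate $m=m(x,y)$. The process $N_t=e^{tA}Z_t$ is a martingale. We claim that
\begin{equation}\label{eq:N}
\bE|N_T|\ge|Z_0|+\delta m .
\end{equation}
Suppose not, and choose a unit vector $w$ with $Z_0\in\bR_+w$. Since $|N_t|$ is a submartingale and $\bE\,w\cdot N_t=|Z_0|$, for $t\le T$ we have
\[ \bE|N_t|\le(L+1)m,\qquad\bE(|N_t|-w\cdot N_t)\le\delta m. \]
Every $z\in\bR^k$ satisfies $\dist(z,\bR_+w)^2\le\big|z-|z|w\big|^2=2|z|(|z|-w\cdot z)$. By the Cauchy--Schwarz inequality, $\bE\dist(N_t,\bR_+w)\le c_0m/3$. Therefore
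\[ \bE\dist(Z_t,\bR_+w)\le\bE\dist(e^{\mu t}Z_t,\bR_+w)\le\tfrac13c_0m+\eta\,\bE|N_t|\le\tfrac23c_0m \]
for all $t\le T$. This contradicts Lemma \ref{lem:defect} and proves \eqref{eq:N}. For $g'=g$ we obtain \eqref{eq:gain}.

Define $\kappa<\mu$ by $e^{-\kappa T}=e^{-\mu T}(1+\frac\delta{2L})$. Shrink the neighbourhood of $g$ so that $\|e^{TA}\|^{-1}(1+\frac\delta L)\ge e^{-\kappa T}$, and so that the spectral gap of $g'$ exceeds $\kappa$. Then \eqref{eq:N} gives both
\[ \bE|Z_T|\ge e^{-\kappa T}|Z_0|\qquad\text{and}\qquad\bE|Z_T|\ge c_1m \]
with some $c_1>0$. Conditionally on the path up to time $nT$, the rest of a coupling is almost surely again a coupling. Using the second inequality once and then iterating the first, we get
\begin{equation}\label{eq:iterate}
\bE|Z_{nT}|\ge c_1\,m(x,y)\,e^{-\kappa(n-1)T},\qquad n\ge1.
\end{equation}
Setting $Y=X$ after $\tau$ gives a coupling with the same coupling time. For this coupling $\bE|Z_{nT}|\le2\|\Phi'\|_\infty\bP(\tau>nT)$. Since $\bP(\tau>t)$ is decreasing, \eqref{eq:slow} follows, for $g$ and for all nearby $g'$.
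\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curvature}]
The $d$-Lipschitz functions are dense in $C(M)$ by (A4), and the assumption shows that each $P_h$ preserves them. So by (A1) there are $d$-Lipschitz functions $v_j\in\cN$ with $\|v_j-u_j\|_{C^2}\le\frac12$. Lemma \ref{lem:metric} gives $m\le\frac12m+Cd$, and thus $\rho_\Phi\le C'd$. Lemma \ref{lem:skeleton} with $\rho=d$ yields a coupling from any $x\neq y$ with $\bE\rho_\Phi(X_t,Y_t)\le C''e^{-\kappa't}$. Comparing with \eqref{eq:iterate} for $g'=g$ shows $\kappa'\le\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:axis} and Theorem \ref{thm:oval}}
We start with two well-known consequences of classical eigenvalue theory.

\begin{lemma}\label{lem:nodal}
Let $D$ be an oval and $\varphi\ne0$ an eigenfunction for $\mu$. Then $\varphi$ takes both signs on $\partial D$, and no rotation $S\ne\mathrm{id}$ satisfies $SD=D$ and $\varphi\circ S=\varphi$.
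\end{lemma}
\begin{proof}
If, say, $\varphi\ge0$ on $\partial D$, then $\varphi_-$ is a non-zero element of $H^1_0(D)$ with the same Rayleigh quotient as $\varphi$. This contradicts P\'olya's theorem \cite{P} that the first non-zero Neumann eigenvalue is strictly below the first Dirichlet eigenvalue.

If a rotation as in the statement exists, then there is one by an angle $2\pi/n$ with $n\ge2$, because the rotations preserving $D$ and $\varphi$ form a closed group. Then $\partial D$ contains four points, in cyclic order, at which $\varphi$ has signs $+,-,+,-$. By Courant's nodal domain theorem, $\{\varphi>0\}$ and $\{\varphi<0\}$ are connected. An arc in the first set joining the positive points would meet an arc in the second joining the negative points, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:axis}]
Let $\cA$ be the set of $f\in C^\infty(\overline D)$ which are real-analytic in $D$ and satisfy $f(X_t)=f(Y_t)$ almost surely for each $t>0$. This is an algebra containing $\varphi$ and the constants. It is invariant under $P_h$, because the coupling is co-adapted. It is also invariant under $\Delta$, because $(P_hf-f)/h\to\frac12\Delta f$ pointwise in $D$, and $X_t,Y_t\in D$ almost surely. So if $f_1,f_2\in\cA$, then
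\[ \nabla f_1\cdot\nabla f_2=\tfrac12\big(\Delta(f_1f_2)-f_1\Delta f_2-f_2\Delta f_1\big)\in\cA. \]
(Algebras of this kind also appear in the study of Riemannian submetries \cite{MR}.)

\emph{Step 1: the Jacobian of $\Psi=(\varphi,|\nabla\varphi|^2)$ does not vanish identically.}
Suppose it does. Near a non-critical point of $\varphi$, both $|\nabla\varphi|$ and $\Delta\varphi$ are then functions of $\varphi$. The level curves there are parallel and each has constant curvature, so they are pieces of parallel lines or of concentric circles. Thus $V\cdot\nabla\varphi=0$ near that point, where $V$ is the generator of a translation or a rotation. By analyticity this holds on $\overline D$.

On $\partial D$ the gradient of $\varphi$ is tangential, and by Lemma \ref{lem:nodal} it is non-zero on some arc. This arc is orthogonal to $V$, so it contains a line segment. That is excluded for an oval.

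\emph{Step 2: there is a Euclidean isometry $S\ne\mathrm{id}$ such that $D\cap S^{-1}D\ne\emptyset$, and $f\circ S=f$ on this set for all $f\in\cA$.}
By Step 1 and analyticity, the set $D_0\subset D$ where the Jacobian is non-zero is open and has full measure. Fix $t>0$ with $\bP(X_t\ne Y_t)>0$. Both $X_t$ and $Y_t$ have densities, so the support of their joint law contains a point $(a,b)\in D_0\times D_0$ with $a\ne b$. We have $\Psi(a)=\Psi(b)$. Hence there is an analytic diffeomorphism $S$ from a connected neighbourhood $U_a$ of $a$ onto a neighbourhood $U_b$ of $b$, such that $\Psi\circ S=\Psi$ and $\Psi$ is injective on $U_b$.

On the event $\{X_t\in U_a,\,Y_t\in U_b\}$, which has positive probability, $Y_t=SX_t$. So for $f\in\cA$ the analytic function $f\circ S-f$ vanishes on a set of positive measure, and hence on $U_a$. Apply this to the entries $\nabla\Psi_i\cdot\nabla\Psi_j$ of the matrix $d\Psi\,d\Psi^{\mathsf T}$. Together with $d\Psi(Sx)\,dS(x)=d\Psi(x)$ it gives $dS\,dS^{\mathsf T}=I$. So $S$ extends to a Euclidean isometry, with $Sa=b\neq a$. The set $D\cap S^{-1}D$ is convex, and the identity $f\circ S=f$ extends to it by analyticity.

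\emph{Step 3: $SD=D$.}
Suppose not. The convex sets $D$ and $S^{-1}D$ intersect and have equal area, so $D$ contains an arc $\gamma$ of the boundary of $S^{-1}D$. After shortening it, its curvature $K$ is nowhere zero. For $f\in\cA$, the function $P_hf$ agrees with $(P_hf)\circ S$ on one side of $\gamma$, so its normal derivative on $\gamma$ vanishes. Since $P_hf\to f$ in $C^1$ on compact subsets of $D$,
\begin{equation}\label{eq:normal}
\partial_rf=0\quad\text{on }\gamma,\qquad\text{for every }f\in\cA.
\end{equation}
Here $(s,r)$ are normal coordinates along $\gamma=\{r=0\}$, in which the Euclidean metric is $dr^2+(1+Kr)^2ds^2$.

Applying \eqref{eq:normal} to $\varphi$ and to $|\nabla\varphi|^2$ gives $-2K(\partial_s\varphi)^2=0$ on $\gamma$. So $\varphi$ equals a constant $a_0$ there, and
\[ \varphi=a_0+a_2r^2+a_3r^3+O(r^4),\qquad|\nabla\varphi|^2=4a_2^2r^2+12a_2a_3r^3+O(r^4), \]
where $a_2=-\mu a_0$ by the eigenvalue equation. Any $f\in\cA$ of the form $\mathrm{const}+b_2r^2+b_3r^3+O(r^4)$ has
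\[ \Delta f=2b_2+(6b_3+2Kb_2)r+O(r^2), \]
so \eqref{eq:normal} applied to $\Delta f$ gives $3b_3=-Kb_2$. For the two functions above this reads
\[ 3a_3=-Ka_2,\qquad36a_2a_3=-4Ka_2^2. \]
It follows that $Ka_2^2=0$, so $a_0=0$. Thus $\varphi$ and $\nabla\varphi$ vanish on $\gamma$. By the eigenvalue equation so do all higher derivatives, and $\varphi=0$ by analyticity. This is a contradiction.

We have found $S\ne\mathrm{id}$ with $SD=D$ and $\varphi\circ S=\varphi$. It fixes the centroid of $D$, and it is not a rotation by Lemma \ref{lem:nodal}. So it is a reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oval}]
Suppose $D$ is invariant under a reflection $S$. Let $f=\pm1$ on the two sides of the axis and $f=0$ on it. Start $X$ at a point $x$ with $f(x)=1$, and put $Y=SX$. Then $\tau$ is the hitting time of the axis, and by the reflection principle and (A1)
\begin{equation}\label{eq:mirror}
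\bP(\tau>t)=P_tf(x)\le Ce^{-\mu t}.
\end{equation}
So this coupling is efficient.

Suppose $D$ has no axis of symmetry. If there were a straight coupling with direction $w$, we could pick $0\ne\xi\perp w$, since $k\ge2$. Then $\varphi=\xi\cdot\Phi$ would contradict Proposition \ref{prop:axis}. So Theorem \ref{thm:main} applies. A domain close to $D$ is the image of $D$ under a diffeomorphism close to the identity, so it corresponds to a Riemannian metric on $\overline D$ close to the Euclidean one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Near the boundary $m$ can be much smaller than the Euclidean distance. We first show that it still controls the probability of not meeting.

\begin{lemma}\label{lem:finish}
Let $D$ be an oval and $\theta\in(0,1)$. Drive both particles by the same Brownian motion up to time $1$, and use the mirror coupling afterwards. Then $\bP(\tau>2)\le C_\theta\,m(x,y)^\theta$.
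\end{lemma}
\begin{proof}
For the construction of the mirror coupling see \cite{AB1}. By convexity, reflection at the boundary never increases $|X-Y|$. So the distance is non-increasing in the first phase, and in the second it is dominated, up to $\tau$, by a Brownian motion with variance $4$ per unit time. Hence $\bP(\tau>2)\le\bE|X_1-Y_1|=:\rho(x,y)$.

One Brownian motion can drive the processes from all starting points. So $\rho$ satisfies the triangle inequality, and $\rho(x,y)\le|x-y|$. By the construction of $m$, we have $|x-y|\le Cm(x,y)$ unless $x,y$ are close to each other and to $\partial D$. In that case $|s(x)-s(y)|+|r(x)^2-r(y)^2|\le Cm(x,y)$, and we insert the point with coordinates $(s(y),r(x))$. It remains to prove $\rho(x,y)\le C(r_2^2-r_1^2)^\theta$ for
\[ x=z+r_1\nu(z),\qquad y=z+r_2\nu(z), \]
where $z\in\partial D$, $\nu$ is the inward normal, and $0\le r_1<r_2$ are small.

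Put $\epsilon=r_2-r_1$. Let $\zeta$ be the first time $Y$ hits $\partial D$, and let $\eta=r_2+\sup_{t\le\zeta\wedge1}|Y_t-y|$. Up to time $\zeta\wedge1$ both particles are within $2\eta$ of $z$, and
\[ Y_t-X_t=\epsilon\nu(z)-\int_0^t\nu(X_u)\,d\ell_u, \]
where $\ell$ is the boundary local time of $X$. We claim that $|Y_\zeta-X_\zeta|\le C\eta\epsilon$ on $\{\zeta\le1\}$.

This is trivial unless $\eta$ is small, and then all normals involved are within $C\eta$ of $\nu(z)$. By convexity $(Y_\zeta-X_\zeta)\cdot\nu(Y_\zeta)\le0$, so $X$ has visited $\partial D$ by time $\zeta$. At its last visit $\zeta'\le\zeta$ the difference $Y-X$ has the same value as at $\zeta$, and convexity gives $(Y_\zeta-X_\zeta)\cdot\nu(X_{\zeta'})\ge0$. So the component of $Y_\zeta-X_\zeta$ along $\nu(z)$ is $O(\eta\epsilon)$. This forces $\ell_\zeta\le2\epsilon$, and then the orthogonal component is $O(\eta\epsilon)$ too. The claim follows.

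Up to time $\zeta$ the process $Y$ is a free Brownian motion. Since $D$ lies on one side of its tangent at $z$, we have $\bP(\zeta>t)\le r_2t^{-1/2}$. The Burkholder--Davis--Gundy inequality gives $\bE\eta\le r_2+C\,\bE\sqrt{\zeta\wedge1}\le Cr_2^\theta$. Therefore
\[ \rho(x,y)\le\epsilon\big(\bP(\zeta>1)+C\,\bE\eta\big)\le C\epsilon r_2^\theta\le C(r_2^2-r_1^2)^\theta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The bound \eqref{eq:slow} is uniform over couplings, so a) implies b).

Conversely, let $(X,Y)$ be a straight coupling from $(x,y)$ with direction $w$. By \eqref{eq:mirror} we may assume that $D$ has no axis of symmetry. Let $\cC$ be the set of continuous $f$ with $f(X_t)\le f(Y_t)$ almost surely for all $t$. It is an invariant cone containing $\varphi=w\cdot\Phi$. The set of differences $\cC-\cC$ is an invariant cone too, because
\[ (f_1-f_2)\vee(f_3-f_4)=(f_1+f_4)\vee(f_2+f_3)-(f_2+f_4). \]
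It contains $\pm\varphi$, so it is dense by Lemma \ref{lem:cone} and Proposition \ref{prop:axis}.

By (A1) there are $f_j,\tilde f_j\in\cC\cap\cN$ with $\|f_j-\tilde f_j-u_j\|_{C^2}\le\frac12$. Put $F=\sum_j(f_j+\tilde f_j)$. Lemma \ref{lem:metric} gives $m(X_t,Y_t)\le2(F(Y_t)-F(X_t))$, and so
\[ \bE\,m(X_t,Y_t)\le2\big(P_tF(y)-P_tF(x)\big)\le Ce^{-\mu t}. \]
Switch at time $t$ to the coupling of Lemma \ref{lem:finish}. By Jensen's inequality $q_{t+2}(x,y)\le C_\theta e^{-\theta\mu t}$ for every $\theta\in(0,1)$, which is a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:homogeneous}}
\begin{proof}
On a round sphere any two distinct points are exchanged by a reflection, and \eqref{eq:mirror} gives an efficient coupling.

Conversely, assume that efficient couplings exist from all pairs. Let $G$ be the transitive group, and let $E$ be a $G$-irreducible subspace of the eigenspace of $\mu$. Evaluation at points defines an equivariant map $\Psi:M\to E^*\cong E$, where $E$ carries the $L^2$ inner product. By isotropy irreducibility, $\Psi$ pulls the Euclidean metric back to a positive multiple of $g$, and we scale so that it is an isometric immersion (this is the construction of \cite{T}). The image $\Sigma$ is a $G$-orbit. It lies in a sphere centred at $0$, and $M\to\Sigma$ is a Riemannian covering.

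The linear functions on $\Sigma$ are eigenfunctions for $\mu$, and all eigenfunctions of $\Sigma$ lift to $M$. So $\mu$ is the spectral gap of $\Sigma$. An efficient coupling from two points with different images projects to an efficient coupling on $\Sigma$. By Theorem \ref{thm:main} there is a straight coupling on $\Sigma$. For this coupling $Y_t-X_t\in\bR w$ for all $t$, with a fixed unit vector $w\in E$.

Let $S=I-2ww^{\mathsf T}$. Since $|X_t|=|Y_t|$, we have $Y_t=SX_t$ whenever $X_t\ne Y_t$. So $S$ maps a subset of $\Sigma$ of positive measure into $\Sigma$. As an orbit of a compact connected group, $\Sigma$ is a connected analytic manifold and the zero set of a family of polynomials. Hence $S\Sigma=\Sigma$.

Let $H\subset O(E)$ be the compact group of all orthogonal maps preserving $\Sigma$, with identity component $H^0$ and Lie algebra $\mathfrak h$. Then $S\in H$, and $H^0$ contains the image of $G$. The space $E_0=\mathfrak hw\subset w^\perp$ is non-zero, because $G$ fixes no non-zero vector of $E$. For $B\in\mathfrak h$,
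\[ B-SBS=2\big((Bw)w^{\mathsf T}-w(Bw)^{\mathsf T}\big)\in\mathfrak h. \]
So $H^0$ contains the rotations of the plane spanned by $w$ and $v$, for every $0\neq v\in E_0$. The orbit $H^0w$ therefore contains the unit sphere of $\bR w\oplus E_0$. It is a connected manifold of dimension $\dim E_0$, so it equals this sphere. Thus $\bR w\oplus E_0$ is $G$-invariant, and hence equal to $E$.

It follows that $H$ acts transitively on spheres in $E$, so $\Sigma$ is a round sphere. It has dimension at least two and is simply connected. Hence the covering $M\to\Sigma$ is an isometry.
\end{proof}

\appendix
\section{Standard facts}
Riemannian metrics carry the $C^\infty$ topology. The first two facts follow from parabolic Schauder theory \cite[Ch.~IV]{LSU} and the perturbation theory of isolated eigenvalues \cite[Ch.~IV]{Ka}.
\begin{description}
\item[(A1)] For $h>0$ the operator $P_h:C(M)\to C^2(M)$ is bounded, takes values in $\cN\cap C^\infty(M)$, and depends continuously on $g$ in operator norm. If $u\in\cN$ is smooth, then $P_hu\to u$ in $C^2$ as $h\to0$. If $f$ is bounded and measurable with mean zero, then $\|P_tf\|_\infty\le Ce^{-\mu t}\|f\|_\infty$.
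\item[(A2)] As $g'\to g$, the spectral gap of $g'$ tends to $\mu$. There are $\Phi'\to\Phi$ in $C^2$, satisfying the Neumann condition for $g'$, and real $k\times k$ matrices $A\to\mu I$ with $P'_t\Phi'=e^{-tA}\Phi'$. For $g'=g$ we have $\Phi'=\Phi$ and $A=\mu I$. One obtains $\Phi'$ by projecting $\Phi$ onto the spectral subspace of $g'$ for the eigenvalues near $\mu$.
\item[(A3)] Let $E_1,E_2$ be compact metric spaces, and let $R\subset E_1\times E_2$ be closed with non-empty sections over $E_1$. A lower semicontinuous function on $R$ has minimizers in these sections which depend Borel measurably on the point of $E_1$ \cite[Prop.~7.33]{BS}.
\item[(A4)] (Stone--Weierstrass theorem for lattices.) A subset of $C(M)$ is dense if it is closed under maxima and minima and its elements take any two prescribed values at any two distinct points.
\item[(A5)] (Strassen \cite{S}.) Let $R\subset M\times M$ be closed. Probability measures $\pi_1,\pi_2$ are the marginals of a probability measure on $R$ if every closed $F\subset M$ satisfies $\pi_1(F)\le\pi_2(\{y:(x,y)\in R\text{ for some }x\in F\})$.
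\end{description}

\end{document}
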